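\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\bf Z}}
\newcommand{\LMlt}{\operatorname{LMlt}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Integral dimension series for loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the dimension series of a loop, over any commutative ring, is
induced from the dimension series of a group. Together with recent results on
groups, this determines all the integral dimension quotients of loops, and
proves Plotkin's conjecture for loops with the same bound as for groups.
Commutative loops behave differently: an abelian group embeds in a dimension
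quotient of a commutative loop if and only if its exponent is finite and odd.
\end{abstract}

\maketitle

The relation between the lower central series $\gamma_nG$ of a group and its
dimension series $D_n(G,R)$ depends on the ring of coefficients $R$. Over a
field of characteristic zero, $D_n$ is the isolator of $\gamma_n$
\cite{Jennings}. Over $\Z$ the two series may differ \cite{Rips}, and the
quotient $D_n/\gamma_n$ is abelian \cite{GK} and of exponent bounded in terms
of $n$ \cite{Sjogren}. Tursunbaev \cite{T} has recently found the exact
exponent. He also proved Plotkin's conjecture that the integral dimension
series of a nilpotent group reaches the identity in a number of steps bounded
in terms of the class.

For loops, the part of the lower central series is played by the
commutator-associator filtration of \cite{M1}, and the dimension series was
introduced in \cite{MP}. Mostovoy \cite{M2} extended the theorem of Jennings
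to all loops. His theorem needs a field of characteristic zero and does not
see torsion; for a finite loop it only says that both sides are the whole
loop.

In this paper we remove the hypothesis on the coefficients. For each loop $L$
we construct a group $K$ and an injective map $L\to K$ under which $\gamma_nL$
is the preimage of $\gamma_nK$, and $D_n(L,R)$ is the preimage of $D_n(K,R)$,
for all $n$ and all $R$ at once. If $L$ is nilpotent, then $K$ is nilpotent of
the same class. Combining this with \cite{GK} and \cite{T} we get two results
over $\Z$.
\begin{itemize}
\item For $n\geq 3$, the quotients $D_nL/\gamma_nL$ of loops are exactly the
abelian groups annihilated by $\lcm(1,\ldots,n-2)$.
\item Every loop satisfies $D_nL\subseteq\gamma_{c+1}L$ for $n>(c+1)^2/4$.
The bound is sharp whenever $(c+1)/2$ is prime, and for each $c$ the best
bound for loops equals the best bound for groups.
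\end{itemize}
The closest predecessor of our construction is the theorem of Mostovoy,
P\'erez-Izquierdo and Shestakov \cite{MPS3} that the left multiplication group
of a torsion-free nilpotent loop is nilpotent of at most the same class.

The same authors asked in \cite{MPS1} for a loop in which the two filtrations
differ because of non-associativity. Commutative loops are the natural place
to look, since the filtrations agree for abelian groups. We prove that the
dimension quotients of commutative loops have no elements of order two, and
that every abelian group of finite odd exponent embeds in one of them.

Two numerical questions are not settled here. The best bound in Plotkin's
conjecture is not known exactly for some $c$, the first being $c=7$; by our
results this is now a question about groups. For commutative loops we find
which exponents occur, but not the least $n$ for which a given exponent occurs.

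\section{Filtrations and cubes}

\subsection{The two filtrations}
The commutator and the associator in a loop $L$ are
$$[a,b]=(ba)\backslash(ab),\qquad (a,b,c)=(a(bc))\backslash((ab)c).$$
Given an operation $\alpha$ with one argument singled out, its \emph{deviation}
is $(\alpha(x)\alpha(y))\backslash\alpha(xy)$. Iterating this construction,
starting from the associator, gives the \emph{associator deviations}. A
\emph{bracket of weight $k$} is a composite of commutators, associators and
associator deviations in $k$ variables, each used once; a single variable
counts as a bracket of weight one. A bracket takes the value $1$ whenever one
of its arguments is $1$.

The \emph{commutator-associator filtration}
$L=\gamma_1L\supseteq\gamma_2L\supseteq\ldots$ is the smallest chain of normal
subloops such that every bracket sends
$\gamma_{d_1}L\times\cdots\times\gamma_{d_k}L$ into $\gamma_{d_1+\cdots+d_k}L$.
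For a group it is the lower central series. The loop is \emph{nilpotent of
class at most $c$} if $\gamma_{c+1}L=1$. We shall use the following fact
\cite[Lemma~1 and the proof of Lemma~2]{M2}: the quotient
$\gamma_iL/\gamma_{i+1}L$ is an abelian group, generated by the values of the
brackets of weight $i$ on any given set of generators of $L$.

Let $R$ be a commutative unital ring and $I$ the augmentation ideal of the
loop algebra $RL$. Write $I^n$ for the span of the products of at least $n$
elements of $I$, with any arrangement of parentheses. The \emph{dimension
subloop} $D_n(L,R)=L\cap(1+I^n)$ is a normal subloop which contains
$\gamma_nL$; see \cite{MP,M2}. Both filtrations are respected by
homomorphisms. We set $\gamma_0L=L$ and $I^0=RL$, and we abbreviate
$D_n(L,\Z)$ to $D_nL$.

Left multiplication by $a$ is denoted by $\lambda_a$, and $a^m$ means
$\lambda_a^m(1)$. The permutations $\lambda_a$ with $a\in L$ generate the left
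multiplication group $\LMlt(L)$.

\subsection{Components of a cube}
Let $J$ be a finite set. A \emph{cube} in $L$ is a map $f$ from the set of
subsets of $J$ to $L$. Cubes form a loop under the pointwise operations. For
$a\in L$ and $S\subseteq J$, let $a^{[S]}$ be the cube whose value at $T$ is
$a$ if $S\subseteq T$, and $1$ otherwise.

Fix a linear order on the subsets of $J$ which refines inclusion. Products
indexed by subsets are taken in this order, with parentheses placed as in
$a(b(c\ldots))$. Each cube has a unique factorization
$$f=\prod_{S\subseteq J}w_S^{[S]}.$$
Indeed, $f(T)$ must be the product of the $w_S$ with $S\subseteq T$, and this
determines $w_T$ by induction. We call the $w_S$ the \emph{components} of $f$.
In $RL$ we have
\begin{equation}\label{covers}
\sum_{T\subseteq J}(-1)^{|J\setminus T|}f(T)
=\sum_{\mathcal C}\ \prod_{S\in\mathcal C}(w_S-1),
\end{equation}
where $\mathcal C$ runs over the families of subsets whose union is $J$. To
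see this, write each factor $w_S$ of $f(T)$ as $1+(w_S-1)$ and expand. The term
indexed by a family $\mathcal C$ occurs in $f(T)$ exactly when $T$ contains
the union of $\mathcal C$, so it cancels in the alternating sum unless this
union is $J$.

The elements $j\in J$ will often carry positive integer \emph{weights} $d_j$,
and then we write $d(S)=\sum_{j\in S}d_j$.

\subsection{Absorbing words}
Let $F$ be the free loop on a countably infinite set $X$. For $x\in X$, let
$\epsilon_x$ be the endomorphism which sends $x$ to $1$ and fixes the other
generators. Let $J\subset X$ be finite. An element $W$ is \emph{absorbing in
$J$} if $\epsilon_xW=1$ for all $x\in J$. For $T\subseteq J$, denote by $W_T$
the result of applying to $W$ all the $\epsilon_x$ with $x\in J\setminus T$.
These definitions, and the next lemma, make sense in any loop or group on
which the $\epsilon_x$ act as commuting idempotent endomorphisms.

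\begin{lemma}\label{lemma:components}
The component $w_S$ of the cube $T\mapsto W_T$ is absorbing in $S$.
\end{lemma}

\begin{proof}
Applying $\epsilon_x$ with $x\in J$ gives the cube
$T\mapsto W_{T\setminus\{x\}}$. On one hand, its components are the
$\epsilon_xw_S$. On the other hand, they are $w_S$ for $x\notin S$ and $1$
for $x\in S$.
\end{proof}

Call a homomorphism $\phi:F\to L$ \emph{admissible} for the weighted set $J$
if $\phi(x)\in\gamma_{d_x}L$ for all $x\in J$. The following lemma is a
variant of the argument used for Proposition~3 in \cite{M2}. For absorbing
words in more general settings see \cite{AM,HL}.

\begin{lemma}\label{lemma:absorbing}
If $W\in F$ is absorbing in $J$ and $\phi$ is admissible, then
$\phi(W)\in\gamma_{d(J)}L$.
\end{lemma}

\begin{proof}
Let $B\subseteq F$ be the subloop generated by those values of brackets on
elements of $X$ in which every $x\in J$ occurs. The elements of $B$ are
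absorbing in $J$, and $\phi(B)\subseteq\gamma_{d(J)}L$. So it suffices to show
that for each $i$ the word $W$ is congruent to an element of $B$ modulo
$\gamma_iF$.

This is clear for $i=1$. Suppose that $W\equiv b$ modulo $\gamma_iF$, with
$b\in B$. Then $b\backslash W$ lies in $\gamma_iF$ and is absorbing in $J$. Its
class in the abelian group $\gamma_iF/\gamma_{i+1}F$ is an integer combination
of values of brackets on $X$. The endomorphism $\prod_{x\in J}(1-\epsilon_x)$
of this group fixes the class of $b\backslash W$. It also fixes the brackets in
which all the $x\in J$ occur, and it kills the other brackets. Hence, modulo
$\gamma_{i+1}F$, we have $b\backslash W\equiv b'$ for some $b'\in B$, and
$W\equiv bb'$.
\end{proof}

Since $\gamma_nL\subseteq 1+I^n$, the two lemmas and (\ref{covers}) show that
for \emph{every} $W\in F$ and every admissible $\phi$
\begin{equation}\label{alternating}
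\sum_{T\subseteq J}(-1)^{|J\setminus T|}\phi(W_T)\in I^{d(J)}.
\end{equation}

\subsection{$N$-series in groups}
An \emph{$N$-series} of a group $G$ is a chain of subgroups
$G=G_0=G_1\supseteq G_2\supseteq\ldots$ with $[G_m,G_n]\subseteq G_{m+n}$. For
$n\geq1$, let $\Lambda_n(G)\subseteq RG$ be the span of the products
$(g_1-1)\cdots(g_r-1)$ with $g_i\in G_{n_i}$ and $\sum n_i\geq n$, and let
$\Lambda_0(G)=RG$. These are ideals, and
$\Lambda_m\Lambda_n\subseteq\Lambda_{m+n}$.

For a weighted set $J$ and $n\geq0$, let $C_n(J)$ be the group of cubes
generated by all $g^{[S]}$ with $g\in G_{n+d(S)}$. These are weighted versions
of the cube groups of Host and Kra \cite{HK}, and the next lemma is standard;
see \cite[Section~6]{GT}.

\begin{lemma}\label{lemma:hk}
We have $[C_m(J),C_n(J)]\subseteq C_{m+n}(J)$. A cube lies in $C_n(J)$ if and
only if $w_S\in G_{n+d(S)}$ for each of its components $w_S$.
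\end{lemma}

\begin{proof}
The identity $[g^{[S]},h^{[S']}]=[g,h]^{[S\cup S']}$ shows that the $C_n(J)$
are normal in $C_0(J)$ and gives the first claim. It also shows that the
generators of $C_n(J)$ indexed by the subsets later than a given one generate
a normal subgroup. So each element of $C_n(J)$ is an ordered product of
generators, one for each $S$, and the components are unique.
\end{proof}

Every $N$-series is induced from a lower central series. For finite $p$-groups
a statement of this kind is \cite[Lemma~6.1]{T}. The proof below uses the
polynomial sequences of Lazard \cite{Lazard} and Leibman \cite{Leibman}.

\begin{prop}\label{prop:series}
A group $G$ with an $N$-series embeds in a group $K$ so that, for all $n$ and
$R$,
$$G\cap\gamma_nK=G_n,\qquad G\cap D_n(K,R)=G\cap(1+\Lambda_n(G)).$$
If $G_{c+1}=1$ with $c\geq1$, then $\gamma_{c+1}K=1$.
\end{prop}

\begin{proof}
In this proof all weights are equal to one. For $n\geq1$, let $P_n$ be the set
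of sequences $f:\Z\to G$ such that the cube $T\mapsto f(a+|T|)$ lies in
$C_n(J)$ for all $a\in\Z$ and all finite $J$. By Lemma~\ref{lemma:hk}, the
$P_n$ form an $N$-series of the group $P=P_1$. Taking $J$ empty, we see that
the elements of $P_n$ take values in $G_n$. Set
$$K=P\rtimes\langle t\rangle,\qquad (t^{-1}ft)(a)=f(a+1),$$
with $t$ of infinite order, and identify $G$ with the group of constant
sequences.

Restriction to the subsets which omit $*$, and to those which contain $*$,
gives two homomorphisms $C_n(J\sqcup\{*\})\to C_n(J)$. They agree modulo
$C_{n+1}(J)$, since they do so on the generators. Therefore
$[P_n,t]\subseteq P_{n+1}$, and $\gamma_nK\subseteq P_n$ for $n\geq2$. This
proves the last claim and the inclusion $G\cap\gamma_nK\subseteq G_n$.

Conversely, for $g\in G_n$ the sequence $a\mapsto g^{\binom{a}{n-1}}$ lies in
$P$, because
$$\binom{a+|T|}{n-1}=\sum_{S\subseteq T,\ |S|\leq n-1}\binom{a}{n-1-|S|}.$$
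Taking its commutator with $t$ a total of $n-1$ times gives $g$. Hence
$G_n\subseteq\gamma_nK$, and consequently $\Lambda_n(G)\subseteq I_K^n$, where
$I_K$ is the augmentation ideal of $RK$.

It remains to show that $RG\cap I_K^n\subseteq\Lambda_n(G)$. Consider the left
ideals
$$\Theta_n=\sum_{j=0}^n\Lambda_{n-j}(P)\,(t-1)^j\,R[t,t^{-1}]$$
of $RK$. Since $[P_i,t]\subseteq P_{i+1}$, conjugation by $t$ is trivial on
each $\Lambda_m(P)/\Lambda_{m+1}(P)$. The identity
$$(t-1)u=u(t-1)+(tut^{-1}-u)t$$
then gives $(t-1)\Theta_n\subseteq\Theta_{n+1}$. Also
$(f-1)\Theta_n\subseteq\Theta_{n+1}$ for $f\in P$. So $K$ acts trivially on
$\Theta_n/\Theta_{n+1}$, and $I_K^n\subseteq\Theta_n$. Finally, the linear map
$RK\to RG$ given by $ft^i\mapsto f(0)$ is the identity on $RG$ and sends
$\Theta_n$ into $\Lambda_n(G)$.
\end{proof}

\section{The reduction theorem}

The main result of the paper is the following.

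\begin{theorem}\label{theorem:main}
For every loop $L$ there is a group $K$ containing $\LMlt(L)$ such that, for
all $n\geq1$ and all commutative unital rings $R$,
$$\gamma_nL=\{a\in L\mid\lambda_a\in\gamma_nK\},\qquad
D_n(L,R)=\{a\in L\mid\lambda_a\in D_n(K,R)\}.$$
If $\gamma_{c+1}L=1$ with $c\geq1$, then $\gamma_{c+1}K=1$.
\end{theorem}

Thus, if $\gamma_mL=1$ with $m\geq2$ and $a\in D_n(L,R)$, then $\lambda_a$
belongs to the $n$th dimension subgroup of a group with $\gamma_mK=1$. If
$\lambda_a^e=1$, then $a^e=1$. For a field of characteristic zero and $m=n$,
Jennings' theorem \cite{Jennings} for $K$ therefore gives the hard inclusion in
the main theorem of \cite{M2}. Applying the same reasoning to $L/\gamma_mL$
for any $R$ and $m$, we get a general principle.

\begin{corollary}\label{cor:transfer}
Fix $R$ and positive integers $n,m,e$. If the implication
$$a\in D_n(L,R)\ \Longrightarrow\ a^e\in\gamma_mL$$
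holds in all groups, then it holds in all loops.
\end{corollary}

To apply this over $\Z$ we quote three results on groups. Write
$\ell(m)=\lcm(1,\ldots,m)$, and let $\nu(c)$ be the supremum of those $n$ for
which some group of class at most $c$ has $D_n\neq1$.
\begin{itemize}
\item[(G1)] For every group $K$, the group $D_nK/\gamma_{n+1}K$ is abelian
\cite{GK}.
\item[(G2)] For $n\geq3$, an abelian group $A$ is isomorphic to
$D_nK/\gamma_nK$ for some group $K$ if and only if $\ell(n-2)A=0$. If $A$ is
finite, $K$ can be chosen finite with $\gamma_nK=1$ \cite[Theorem~1.2]{T}.
\item[(G3)] For $c\geq2$,
$$\max_p\ p(c+1-p)\ \leq\ \nu(c)\ \leq\ \max_q\ q(c+1-q),$$
where $p\leq c$ runs over the primes and $q\leq c$ over the prime powers. For
each such $p$ there is a finite $p$-group of class $c$ with
$D_{p(c+1-p)}\neq1$ \cite[Lemma~2.1 with $r=0$]{T}. In particular,
$\nu(c)\leq(c+1)^2/4$, $\nu(2p-1)=p^2$ and $\nu(c)\sim c^2/4$
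\cite[Corollary~1.3]{T}.
\end{itemize}

\begin{corollary}\label{cor:exponent}
For every loop $L$ the quotient $D_nL/\gamma_{n+1}L$ is an abelian group. For
$n\geq3$, an abelian group is isomorphic to $D_nL/\gamma_nL$ for some loop $L$
if and only if it is annihilated by $\ell(n-2)$.
\end{corollary}

\begin{proof}
For the first claim we may assume that $\gamma_{n+1}L=1$. By
Theorem~\ref{theorem:main} and (G1), the maps $\lambda_a$ with $a\in D_nL$
commute, that is, $a(bx)=b(ax)$ for $a,b\in D_nL$ and $x\in L$. Taking $x=1$
shows that $D_nL$ is commutative. For $x\in D_nL$ we then get
$a(bx)=a(xb)=x(ab)=(ab)x$. In the second claim, necessity follows from
Corollary~\ref{cor:transfer} and (G2). Sufficiency is part of (G2), since
groups are loops.
\end{proof}

\begin{corollary}\label{cor:plotkin}
The inclusion $D_nL\subseteq\gamma_{c+1}L$ holds in all loops if and only if
$n>\nu(c)$. In particular, it holds for $n>(c+1)^2/4$, and every loop satisfies
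$\bigcap_nD_nL=\bigcap_n\gamma_nL$.
\end{corollary}

This is Corollary~\ref{cor:transfer} with $e=1$, combined with (G3). It allows
us to drop torsion-freeness from the non-linear Ado theorem of \cite{MPS2}, at
the cost of using rings instead of algebras over a field. Note that if $N$ is
a nilpotent non-associative ring, then $1+N$ is a loop, since multiplications
by the elements of $N$ are nilpotent operators.

\begin{corollary}
A loop is nilpotent if and only if it embeds in $1+N$ for some nilpotent
non-associative ring $N$. For a loop of class $c$ one can take
$N^{\nu(c)+1}=0$.
\end{corollary}

\begin{proof}
For a loop of class $c$ take $N=I/I^{\nu(c)+1}$ over $\Z$. Conversely, if
$L\subseteq1+N$ and $N^n=0$, then the ring homomorphism $\Z L\to\Z\oplus N$
kills $I^n$, so $\gamma_nL\subseteq D_nL=1$.
\end{proof}

\subsection{The outline of the proof}
Let $G=\LMlt(L)$. Define linear maps
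$$\lambda:RL\to RG,\quad a\mapsto\lambda_a,\qquad\qquad
\pi:RG\to RL,\quad g\mapsto g(1).$$
They are not ring homomorphisms in general, but $\pi\lambda$ is the identity.
The point is that both maps respect the filtrations, for a suitable
$N$-series of $G$.

\begin{lemma}\label{lemma:key}
The group $G$ has an $N$-series, independent of $R$, such that for all
$n\geq1$:
\begin{itemize}
\item[(a)] $\lambda_a\in G_n$ for $a\in\gamma_nL$;
\item[(b)] $G_n$ acts trivially on $L/\gamma_nL$;
\item[(c)] $\lambda(I^n)\subseteq\Lambda_n(G)$;
\item[(d)] $\pi(\Lambda_n(G))\subseteq I^n$.
\end{itemize}
\end{lemma}

We postpone the proof to the next section and deduce
Theorem~\ref{theorem:main}. By (a) and (b), an element $a$ lies in $\gamma_nL$
if and only if $\lambda_a\in G_n$. By (c) and (d), we have $a-1\in I^n$ if and
only if $\lambda_a-1\in\Lambda_n(G)$. By (b), $\gamma_{c+1}L=1$ implies
$G_{c+1}=1$. So the group $K$ of Proposition~\ref{prop:series} has all the
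required properties.

\section{Proof of Lemma~\ref{lemma:key}}

Let $\Gamma$ be the free group on symbols $\langle W\rangle$, where
$1\neq W\in F$, and set $\langle1\rangle=1$. The $\epsilon_x$ act on $\Gamma$
by $\langle W\rangle\mapsto\langle\epsilon_xW\rangle$. A homomorphism
$\phi:F\to L$ induces a homomorphism $\Gamma\to G$, also denoted by $\phi$,
which sends $\langle W\rangle$ to $\lambda_{\phi(W)}$. The group $\Gamma$ acts
on $F$, with $\langle W\rangle$ acting as left multiplication by $W$, and
$$\phi(g(W))=\phi(g)(\phi(W)),\qquad
\epsilon_x(g(W))=(\epsilon_xg)(\epsilon_xW).$$

Call an element of $G$ \emph{basic of weight $n$} if it has the form $\phi(g)$,
where $g\in\Gamma$ is absorbing in a non-empty weighted set $J$ with
$d(J)\geq n$, and $\phi$ is admissible. The element $g$ may involve variables
outside $J$. Let $G_n$ be the subgroup generated by the basic elements of
weight $n$.

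Since $\langle x\rangle$ is absorbing in $\{x\}$, the map $\lambda_a$ is basic
of weight $n$ for $a\in\gamma_nL$. This proves (a) and shows that $G_1=G$.

After renaming variables, any finitely many basic elements can be written as
$\phi(g_i)$ with a single $\phi$, where the $g_i$ are absorbing in disjoint
sets $J_i$, and $g_i$ involves no variable from $J_k$ for $k\neq i$. If $g_1$
is absorbing in $J_1$, so are its inverse and its conjugates. Hence the basic
elements of weight $n$ are closed under inversion and conjugation, and $G_n$
is normal. The commutator $[g_1,g_2]$ is absorbing in $J_1\cup J_2$. Therefore
$[G_m,G_n]\subseteq G_{m+n}$.

\medskip

For (b), take a basic element $\phi(g)$ of weight $n$, and $b\in L$. Choose a
variable $y\notin J$ which does not occur in $g$; we may assume that
$\phi(y)=b$. The word $y\backslash g(y)$ is absorbing in $J$, so
$b\backslash\phi(g)(b)\in\gamma_nL$ by Lemma~\ref{lemma:absorbing}. Thus the
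generators of $G_n$ act trivially on $L/\gamma_nL$.

\medskip

For (c), note that $I^n$ is spanned by the products $u$ of $k\geq n$ factors
$a_1-1,\ldots,a_k-1$. Let $W\in F$ be the product of the variables
$x_1,\ldots,x_k$ with the same parentheses as $u$. Take
$J=\{x_1,\ldots,x_k\}$, with all weights equal to one, and $\phi(x_j)=a_j$.
Then
\begin{equation}\label{product}
u=\sum_{T\subseteq J}(-1)^{|J\setminus T|}\phi(W_T),
\end{equation}
and so
$$\lambda(u)=\sum_{T\subseteq J}(-1)^{|J\setminus T|}\phi(\langle W\rangle_T).$$
Let $g_S$ be the components of the cube $T\mapsto\langle W\rangle_T$ in the
group $\Gamma$. By Lemma~\ref{lemma:components}, $g_S$ is absorbing in $S$, so
$\phi(g_S)\in G_{|S|}$. Formula (\ref{covers}) now writes $\lambda(u)$ as a sum
of products $\prod_{S\in\mathcal C}(\phi(g_S)-1)$ with
$\sum_{S\in\mathcal C}|S|\geq k$. These lie in $\Lambda_n(G)$.

\medskip

For (d), the identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ shows that $\Lambda_n(G)$
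is spanned by the products
$$v=(\phi(g_1)-1)\cdots(\phi(g_r)-1)$$
in which the $\phi(g_i)$ are basic, of total weight at least $n$. Choose the
$g_i$ and $J_i$ as above and let $J$ be the union of the $J_i$. Since
$(g_i)_T=1$ unless $T$ contains $J_i$, we have
$$(g_1-1)\cdots(g_r-1)=\sum_{T\subseteq J}(-1)^{|J\setminus T|}(g_1\cdots g_r)_T$$
in $R\Gamma$. Hence, with $W=(g_1\cdots g_r)(1)\in F$,
$$\pi(v)=\sum_{T\subseteq J}(-1)^{|J\setminus T|}\phi(W_T).$$
By (\ref{alternating}), this lies in $I^{d(J)}\subseteq I^n$. The proof of
Lemma~\ref{lemma:key}, and of Theorem~\ref{theorem:main}, is complete.

\section{Commutative loops}

From now on $R=\Z$. Bartholdi and Mikhailov \cite{BM} showed that every
abelian group of finite exponent embeds in a dimension quotient of a group.
For commutative loops the prime $2$ drops out.

\begin{theorem}\label{theorem:commutative}
Let $n\geq3$.
\begin{itemize}
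\item[(1)] If $L$ is a commutative loop, then $D_nL/\gamma_nL$ is annihilated
by the odd part of $\ell(n-2)$.
\item[(2)] If $n\geq7$, every abelian group annihilated by the odd part of
$\ell(\lceil n/3\rceil-2)$ embeds in $D_nL/\gamma_nL$ for some commutative
loop $L$.
\end{itemize}
Hence an abelian group embeds in a dimension quotient of a commutative loop if
and only if its exponent is finite and odd.
\end{theorem}

In particular, $D_4L=\gamma_4L$ for every commutative loop, and
$D_nL=\gamma_nL$ for all $n$ if $L$ is commutative of order $2^k$. Both
statements fail for groups, by the example of Rips \cite{Rips}.

\subsection{The absence of $2$-torsion}
Let $L$ be commutative, and let $\psi:\Z L\to\Z L$ be the linear map which
sends $a\in L$ to $a^2$. By commutativity, $\psi(u)\equiv u^2$ modulo $2$ for
all $u\in\Z L$. So we can define
$$\vartheta(u)=\tfrac12\bigl(\psi(u)-u^2\bigr)\in\Z L.$$
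This is the formula for Joyal's operation $\delta$ at the prime two
\cite{Joyal}, although here $\psi$ need not be multiplicative. We have
\begin{equation}\label{theta}
\vartheta(u+v)=\vartheta(u)+\vartheta(v)-uv,\qquad
\vartheta(a-1)=a-1\quad\text{for }a\in L.
\end{equation}

Let $I^n_k$ be the span of $I^{n+1}$ and of the products of at most $k$ factors
$a_j-1$, where $a_j\in\gamma_{d_j}L$ and $\sum d_j\geq n$. Thus
$$I^{n+1}=I^n_0\subseteq I^n_1\subseteq\ldots\subseteq I^n_n=I^n.$$

\begin{lemma}\label{lemma:eigen}
The map $\vartheta$ induces an endomorphism of the abelian group $I^n/I^{n+1}$.
It preserves the images of the $I^n_k$, and acts on $I^n_k/I^n_{k-1}$ as
multiplication by $2^{k-1}$.
\end{lemma}

\begin{proof}
Let $u$ be a product of the factors $a_1-1,\ldots,a_k-1$, in any order and with
any parentheses, where $a_j\in\gamma_{d_j}L$ and $\sum d_j\geq n$. We first show
that the class of $u$ modulo $I^n_{k-1}$ depends neither on the order nor on
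the parentheses. Write $u$ as in (\ref{product}), giving $x_j$ the weight
$d_j$, and apply (\ref{covers}). By Lemmas~\ref{lemma:components} and
\ref{lemma:absorbing}, the components satisfy $\phi(w_S)\in\gamma_{d(S)}L$.
Moreover, $w_\emptyset=1$ and $w_{\{x_j\}}=x_j$. A family of non-empty sets
which is not a partition of $J$ contributes an element of $I^{n+1}$. A
partition with fewer than $k$ blocks contributes an element of $I^n_{k-1}$. The
remaining term comes from the partition into singletons, and it does not
depend on $W$.

Now let $u_S$ be the product obtained from $u$ by omitting the factors outside
$S$, with $u_\emptyset=1$. Then $\phi(W_T)=\sum_{S\subseteq T}u_S$, so
$$\psi(u)=\sum_{T\subseteq J}(-1)^{|J\setminus T|}\phi(W_T)^2
=\sum_{S\cup S'=J}u_Su_{S'}.$$
The only term with $S=S'$ is $u^2$. Hence $\vartheta(u)$ is the sum of the
$u_Su_{S'}$ over the unordered pairs of distinct subsets with union $J$. The
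terms with $S\cap S'\neq\emptyset$ lie in $I^{n+1}$. There are $2^{k-1}$ other
terms, each congruent to $u$ modulo $I^n_{k-1}$ by the first paragraph. So
$\vartheta(u)\equiv2^{k-1}u$ modulo $I^n_{k-1}$.

In particular, $\vartheta$ sends the products that span $I^n$ into $I^n$. By
(\ref{theta}), it is additive on $I^n$ modulo $I^{2n}\subseteq I^{n+1}$. So it
preserves every power of $I$, and the lemma follows.
\end{proof}

To prove part (1) of Theorem~\ref{theorem:commutative} we may assume that
$\gamma_nL=1$. By Corollary~\ref{cor:exponent}, $D_nL$ is an abelian group
annihilated by $\ell(n-2)$, and we must show that its elements have odd order.

Let $j\geq n$. Since $\gamma_jL=1$, we have $I^j_1=I^{j+1}$. By
Lemma~\ref{lemma:eigen}, the operator $\prod_{k=2}^j(\vartheta-2^{k-1})$
vanishes on $I^j/I^{j+1}$. If $a\in D_jL$, the class of $a-1$ in this group is
fixed by $\vartheta$, by (\ref{theta}). It is therefore annihilated by the odd
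number
$$e_j=\prod_{k=2}^j(2^{k-1}-1).$$
As $a^{e_j}-1\equiv e_j(a-1)$ modulo $I^{j+1}$, we get $a^{e_j}\in D_{j+1}L$. By
Corollary~\ref{cor:plotkin}, $D_jL=1$ for large $j$. Hence $D_nL$ has odd
exponent.

\subsection{Odd torsion}
The examples come from groups, through the following construction.

\begin{prop}\label{prop:examples}
Let $G$ be a finite group of odd order with $\gamma_mG=1$, where $m\geq2$.
There is a finite commutative loop $L$, containing $G$ as a subset, such that
$$\gamma_{3m-2}L=1,\qquad D_rG\subseteq D_{3r}L\quad\text{for all }r\geq1.$$
The products of $G$ and of $L$ agree on the pairs of elements that commute
in $G$.
\end{prop}

\begin{proof}
We start from Baer's modification of the group law (see \cite{Greer}):
$$x\circ y=xy[y,x]^{(|G|+1)/2}.$$
It is commutative, since $xy[y,x]=yx$, and it has $1$ as its unit. Suppose that
$x\circ y=x\circ y'$. If $y\equiv y'$ modulo $\gamma_jG$, then
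$[y,x]\equiv[y',x]$ modulo $\gamma_{j+1}G$, and hence $y\equiv y'$ modulo
$\gamma_{j+1}G$. So $y=y'$, and $(G,\circ)$ is a loop.

Consider the $N$-series $H_i=\gamma_{\lceil i/3\rceil}G$. Here $H_3=G$ and
$H_{3m-2}=1$. Let $\Sigma$ be the finite set of pairs $\sigma=(g,i)$ with
$i\geq3$ and $1\neq g\in H_i$, ordered in some way. Put $M=|G|\,(3m)!$, and let
$V$ be the free $\Z/M$-module with the basis $e_0$, $e_\sigma$
($\sigma\in\Sigma$). For $a,b\in V$ set
$$\omega(a,b)=\prod_{\sigma=(g,i)}g^{\omega_\sigma(a,b)},\qquad
\omega_\sigma(a,b)=\binom{a_\sigma}{i-1}b_0+a_0\binom{b_\sigma}{i-1}.$$
The exponents are well defined modulo $|G|$, since $|G|$ divides $\binom Ms$
for $1\leq s\leq3m$. The function $\omega$ is symmetric and $\omega(a,0)=1$, so
the product
$$(x,a)(y,b)=\bigl((x\circ y)\,\omega(a,b),\ a+b\bigr)$$
makes $L=G\times V$ a finite commutative loop. We identify $G$ with
$G\times0$. The last claim of the proposition is clear.

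\smallskip

\emph{The class of $L$.} The set $L$ is also a group, namely the direct product
of $G$ and $V$. It has the $N$-series $L_1=L$, $L_i=H_i\times0$ for $i\geq2$.
Let $C(J)$ be the corresponding group of cubes $C_0(J)$, for a weighted set
$J$. It is the product of the groups of cubes in $G$ and in $V$. We claim that
$C(J)$ is a subloop of the loop of all cubes in $L$. By finiteness, it is
enough to check that it is closed under the loop product.

The operation $\circ$ is a group word, so it preserves the group of cubes in
$G$. Let $a$ and $b$ belong to the group of cubes in $V$. They are affine
functions of the indicators of the conditions $j\in T$, where $j$ runs over
the elements of weight one. Lift them to affine functions with integer
coefficients. For $\sigma=(g,i)$, the exponent $\omega_\sigma(a(T),b(T))$ is
then an integer-valued polynomial of degree at most $i$ in these indicators.
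So it is an integer combination of the indicators of the conditions
$S\subseteq T$ with $d(S)=|S|\leq i$. As $g\in H_i$, the cube
$T\mapsto g^{\omega_\sigma(a(T),b(T))}$ lies in $C(J)$. This proves the claim.

Now let $W$ be a bracket of weight $k$, let $J=\{1,\ldots,k\}$, and take
$y_j\in L_{d_j}$. Evaluating $W$ on the cubes $y_j^{[\{j\}]}\in C(J)$ gives the
cube $W(y_1,\ldots,y_k)^{[J]}$. By Lemma~\ref{lemma:hk}, it follows that
$W(y_1,\ldots,y_k)\in L_{d(J)}$. For $i\geq2$ the set $L_i$ is a normal
subloop, being the kernel of the map onto the loop defined on $G/H_i\times V$
by the same formula. Therefore $\gamma_iL\subseteq L_i$, and
$\gamma_{3m-2}L=1$.

\smallskip

\emph{The elements of $H_i$ lie in $D_iL$.} It is enough to consider
$\sigma=(g,i)\in\Sigma$. Set $s=(1,e_\sigma)$ and $t=(1,e_0)$. As $i\geq3$, for
$k\geq0$ we have
$$\lambda_s^k(t)=(1,\ ke_\sigma+e_0),\qquad
s^k\,t=\bigl(g^{\binom k{i-1}},\ ke_\sigma+e_0\bigr).$$
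Take the $(i-1)$st differences with respect to $k$ at $k=0$ and subtract. With
$y=(1,(i-1)e_\sigma+e_0)$, this gives
$$\bigl((\lambda_s-1)^{i-1}(1)\bigr)\,t-(\lambda_s-1)^{i-1}(t)=(g-1)\,y$$
in $\Z L$. The left-hand side does not change when $t$ is replaced by $t-1$, so
it lies in $I^i$. From $g-1=(g-1)y-(g-1)(y-1)$ we then get $g-1\in I^j$ for all
$j\leq i$, by induction on $j$.

\smallskip

\emph{The dimension subgroups.} Let $g_1,\ldots,g_r\in G$, and give each
element of $J=\{1,\ldots,r\}$ the weight $3$. The cube
$f(T)=\prod_{j\in T}g_j$, formed with the group product, lies in $C(J)$. Let
$w_S$ be its components with respect to the \emph{loop} product; here
$w_\emptyset=1$. We show by induction on $|S|$ that $w_S\in H_{3|S|}$. The
restriction of $f$ to the subsets of $S$ lies in the subloop $C(S)$. By the
induction hypothesis, so do the cubes $w_{S'}^{[S']}$ with $S'\subsetneq S$.
Hence $w_S^{[S]}\in C(S)$, and Lemma~\ref{lemma:hk} applies.

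By the previous step, $w_S-1\in I^{3|S|}$. So (\ref{covers}) shows that the
alternating sum of the $f(T)$ lies in $I^{3r}$. This sum is the product
$(g_1-1)\cdots(g_r-1)$ computed in the group ring of $G$. Hence the $r$th power
of the augmentation ideal of that group ring is contained in $I^{3r}$, and
$D_rG\subseteq D_{3r}L$.
\end{proof}

We can now prove part (2) of Theorem~\ref{theorem:commutative}. Let
$m=\lceil n/3\rceil$, and let $e$ be the odd part of $\ell(m-2)$. By (G2),
there is a finite group with $\gamma_m=1$ and $D_m\cong\Z/e$. Being nilpotent,
it is the direct product of a $2$-group and a group $G$ of odd order, and
$D_mG$ contains $\Z/e$. Since $3m-2\leq n\leq3m$, the loop of
Proposition~\ref{prop:examples} has $\gamma_nL=1$, and $D_nL$ contains $\Z/e$.
A restricted direct power of $L$ still has $\gamma_n=1$, and its $n$th
dimension subloop contains the corresponding direct sum of copies of $\Z/e$.
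By Pr\"ufer's theorem, every abelian group annihilated by $e$ embeds in such a
sum.

\begin{remark}
Apply Proposition~\ref{prop:examples} to the groups of (G3). For each odd prime
$p$ we get a finite commutative loop of class at most $6p-3$ with
$D_{3p^2}L\neq1$. So the bound in Corollary~\ref{cor:plotkin} must grow
quadratically even for commutative loops.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{AM} E.~Aichinger and N.~Mudrinski,
\emph{Some applications of higher commutators in Mal'cev algebras},
Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{BM} L.~Bartholdi and R.~Mikhailov,
\emph{Group and Lie algebra filtrations and homotopy groups},
J. Topol. \textbf{16} (2023), 822--853.

\bibitem{GT} B.~Green and T.~Tao,
\emph{The quantitative behaviour of polynomial orbits on nilmanifolds},
Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{Greer} M.~Greer,
\emph{A class of loops categorically isomorphic to Bruck loops of odd order},
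Comm. Algebra \textbf{42} (2014), 3682--3697.

\bibitem{GK} N.~Gupta and Yu.~Kuz'min,
\emph{On varietal quotients defined by ideals generated by Fox derivatives},
J. Pure Appl. Algebra \textbf{78} (1992), 165--172.

\bibitem{HL} M.~Hartl and B.~Loiseau,
\emph{On actions and strict actions in homological categories},
Theory Appl. Categ. \textbf{27} (2013), 347--392.

\bibitem{HK} B.~Host and B.~Kra,
\emph{Nonconventional ergodic averages and nilmanifolds},
Ann. of Math. \textbf{161} (2005), 397--488.

\bibitem{Jennings} S.~A.~Jennings,
\emph{The group ring of a class of infinite nilpotent groups},
Canad. J. Math. \textbf{7} (1955), 169--187.

\bibitem{Joyal} A.~Joyal,
\emph{$\delta$-anneaux et vecteurs de Witt},
C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 177--182.

\bibitem{Lazard} M.~Lazard,
\emph{Sur les groupes nilpotents et les anneaux de Lie},
Ann. Sci. \'Ecole Norm. Sup. \textbf{71} (1954), 101--190.

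\bibitem{Leibman} A.~Leibman,
\emph{Polynomial sequences in groups},
J. Algebra \textbf{201} (1998), 189--206.

\bibitem{M1} J.~Mostovoy,
\emph{On the notion of lower central series for loops},
arXiv:math/0410515.

\bibitem{M2} J.~Mostovoy,
\emph{Nilpotency and dimension series for loops},
Comm. Algebra \textbf{36} (2008), 1565--1579; arXiv:math/0510161.

\bibitem{MP} J.~Mostovoy and J.~M.~P\'erez-Izquierdo,
\emph{Dimension filtration on loops},
Israel J. Math. \textbf{158} (2007), 105--118.

\bibitem{MPS1} J.~Mostovoy, J.~M.~P\'erez-Izquierdo and I.~P.~Shestakov,
\emph{Hopf algebras in non-associative Lie theory},
Bull. Math. Sci. \textbf{4} (2014), 129--173.

\bibitem{MPS2} J.~Mostovoy, J.~M.~P\'erez-Izquierdo and I.~P.~Shestakov,
\emph{Nilpotent Sabinin algebras},
arXiv:1312.2223.

\bibitem{MPS3} J.~Mostovoy, J.~M.~P\'erez-Izquierdo and I.~P.~Shestakov,
\emph{On torsion-free nilpotent loops},
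arXiv:1610.06663.

\bibitem{Rips} E.~Rips,
\emph{On the fourth integer dimension subgroup},
Israel J. Math. \textbf{12} (1972), 342--346.

\bibitem{Sjogren} J.~A.~Sjogren,
\emph{Dimension and lower central subgroups},
J. Pure Appl. Algebra \textbf{14} (1979), 175--194.

\bibitem{T} A.~Tursunbaev,
\emph{Plotkin's conjectures and the classification of dimension quotients},
arXiv:2612.21283 (2026).

\end{thebibliography}}

\end{document}
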